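\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{cond}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\Reg}{\mathcal R_n}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic theory for the Peaks-Over-Threshold posterior:\\ every extreme value index and every intermediate threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian Peaks-Over-Threshold (POT) inference fits a Generalised Pareto distribution to the $k$ largest excesses of a sample. Its asymptotic theory, due to Dombry, Padoan and Rizzelli, requires an extreme value index $\gamma_0>-1/2$, a second-order condition and a bounded asymptotic bias. We find the limit of the posterior for every real $\gamma_0$, every distribution in the domain of attraction and every intermediate sequence $k$. The only proviso concerns priors that allow arbitrarily large shapes, for which near-ties with the threshold must be excluded. The posterior always contracts at rate $\sqrt k$ around a consistent centre, and its shape marginal is always asymptotically Gaussian. There are two regimes, with shape variances $(1+\gamma)^2/k$ and $\gamma^2/k$. The first holds for $\gamma_0>0$ and the second for $\gamma_0\le-1/2$. In between both occur, and the sign of an explicit statistic decides which. For normal data and $k=n^r$, for example, the classical Bernstein--von Mises theorem holds if $r<3/4$ and fails if $r>3/4$. Under the usual condition of negligible bias, credible intervals have asymptotically exact coverage for every real index, and for the endpoint whenever $\gamma_0<0$. This includes the range $\gamma_0<-1$, where maximum likelihood breaks down.
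\end{abstract}

\section{Introduction}

\subsection{The statistical model and its difficulties}

Extreme value theory describes the tail of an unknown distribution $F_0$ through one real number, the extreme value index $\gamma_0$. In the POT method, the excesses of the $k$ largest of $n$ observations over the next one are treated as a sample from a Generalised Pareto (GP) distribution with shape $\gamma$ and scale $\sigma$. A prior on $(\gamma,\sigma)$ then gives a posterior.

Two features make this posterior hard to analyse. First, the GP model is only an approximation. Its error is usually controlled by a second-order condition and by a bound on $k$ that keeps the bias of order $k^{-1/2}$. The bound depends on $F_0$ and can be severe: for normal data it is $k=O(\log^2n)$. Second, the support depends on the parameter. The Fisher information is infinite for $\gamma\le-1/2$, and the likelihood is unbounded for $\gamma<-1$. Even the uniform distribution, which has $\gamma_0=-1$, lies outside the regular range.

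\subsection{Objectives and contributions}

Dombry, Padoan and Rizzelli \cite[Theorem 2.8]{DPR} proved $\sqrt k$-contraction and a Bernstein--von Mises (BvM) theorem for $\gamma_0>-1/2$, under a second-order condition with bounded bias. They also obtained nominal coverage when the bias vanishes. Carl, Padoan and Rizzelli extended this theory to time series \cite{CPR1} and to treatment effects \cite{CPR2}, again with $\gamma_0>-1/2$ and with a restriction on the bias. On the frequentist side, the maximum likelihood estimator (MLE) is asymptotically normal under second-order conditions for $\gamma_0>-1/2$ \cite{DFH} and for $-1<\gamma_0\le-1/2$ \cite{Z10}. A consistent solution of the likelihood equations exists under the first-order condition alone if $\gamma_0>-1$ \cite{Z09}, while consistency fails for $\gamma_0<-1$ \cite{Z10}. Bayesian methods for well-specified non-regular models are studied in \cite{IH,GS,HW}.

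We keep the posterior of \cite{DPR} unchanged and strengthen their main theorem in three ways.
\begin{itemize}
\item We obtain the contraction rate and the joint limit in total variation for all $\gamma_0\in\RR$, with no second-order condition and no bias restriction on $k$ (Theorem \ref{thm:main}). Besides the classical limit there is exactly one other, in which the shape and the endpoint are independent.
\item We determine when the classical limit holds. It holds for all $F_0$ and $k$ if and only if $\gamma_0>0$. We find the critical size of $k$ for second-order models with $-1/2<\gamma_0<0$ and negative second-order parameter, and for the normal distribution (Theorem \ref{thm:regime}).
\item Under the second-order condition of \cite{DPR}, we compute the limiting coverage of credible intervals for every $\gamma_0\in\RR$, and we prove that credible intervals for a finite endpoint are calibrated (Theorem \ref{thm:coverage}).
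\end{itemize}
A bias condition cannot be dropped from the last item, as the coverage formula shows. We treat independent observations only.

The proofs borrow three known devices. These are the parameter $\tau=\gamma/\sigma$, which makes the likelihood equations one-dimensional \cite{Gr,Z09}, Falk's negative Hill estimator \cite{Fa}, and the exact calibration of invariant posteriors in scale families, which goes back to Pitman \cite{Pi}.

\subsection{Workflow}

Section \ref{sec:pot} reduces the posterior to a one-dimensional process, states local and global bounds for this process, and gives the main theorem. Section \ref{sec:freq} treats the transition between the regimes and the coverage of credible intervals. The proofs are in the supplement, which follows Section \ref{sec:freq}.

\section{The Peaks-Over-Threshold posterior}\label{sec:pot}

\subsection{Background}

Let $Y_1,\dots,Y_n$ be independent with distribution $F_0$ and order statistics $Y_{1,n}\le\dots\le Y_{n,n}$. Put $U(v)=F_0^{\leftarrow}(1-1/v)$ and $y^*=U(\infty)$. Throughout, $F_0\in\mathcal D(G_{\gamma_0})$ for some $\gamma_0\in\RR$. That is, for a positive function $a$,
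\begin{equation}\label{eq:first}
\lim_{v\to\infty}\frac{U(vx)-U(v)}{a(v)}=\frac{x^{\gamma_0}-1}{\gamma_0},\qquad x>0 .
\end{equation}
The sequence $k=k(n)$ is intermediate: $k\to\infty$ and $k/n\to0$. We write $\beta=\max(-\gamma_0,0)$. The normalised excesses are
\[
Z_i=\frac{Y_{n-i+1,n}-Y_{n-k,n}}{a(n/k)},\qquad Z_1\ge\dots\ge Z_k\ge0,
\]
and $\av{\cdot}$ denotes an average over $i=1,\dots,k$. We abbreviate ``with probability tending to one'' to w.h.p. Convergence of random quantities is in probability, and $\Rightarrow$ denotes convergence in law. We have $Z_1>Z_2>0$ w.h.p.\ (Lemma \ref{lem:data}), and we work on this event.

As in \cite{DPR}, we measure $\sigma$ in units of $a(n/k)$, which is only a change of variable. The target value of $\theta=(\gamma,\sigma)\in\RR\times(0,\infty)$ is then $\theta_0=(\gamma_0,1)$. We write the prior density, which may be improper or data dependent, as $q_n(\theta)/\sigma$. The posterior is
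\[
\Pi_n(d\theta)\propto \mathbf 1\{1+\gamma Z_1/\sigma>0\}\,\sigma^{-k}\prod_{i=1}^k\Big(1+\frac{\gamma Z_i}{\sigma}\Big)^{-1-1/\gamma}\,\frac{q_n(\theta)}{\sigma}\,d\theta .
\]
For $\gamma_0>-1/2$ the inverse Fisher information at $\theta_0$ is
\[
I^{-1}=(1+\gamma_0)\begin{pmatrix}1+\gamma_0&-1\\-1&2\end{pmatrix}.
\]

\subsection{Marginal log-likelihood process asymptotics}

Let $\tau=\gamma/\sigma$ and $\tau_*=-1/Z_1$. For $\tau>\tau_*$ define
\[
T(\tau)=\av{\log(1+\tau Z)},\qquad M(\tau)=T(\tau)/\tau,\qquad M(0)=\av Z .
\]
The map $T$ is an increasing bijection from $(\tau_*,\infty)$ onto $\RR$, so we may use $t=T(\tau)$ as a coordinate. On these functions a prime denotes $d/d\tau$ and a dot denotes $d/dt$. We write $M[t]=M(T^{-1}(t))$.

Put $g=M/\sigma$. The likelihood equals $M^{-k}e^{-kt}g^ke^{-kg}$, and $d\gamma\,d\sigma/\sigma=Mg^{-2}\,dt\,dg/T'$. Hence
\begin{equation}\label{eq:factor}
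\gamma=\frac tg,\qquad \sigma=\frac{M[t]}g,\qquad
\Pi_n(dt,dg)\propto q_n(\theta)\,e^{h(t)}\,g^{k-2}e^{-kg}\,dt\,dg,
\end{equation}
where
\[
h=-(k-1)\log M-kt-\log T' .
\]
Apart from the factor $q_n$, the coordinates $t$ and $g$ are independent and $g$ has a Gamma law. All the information in the data is therefore carried by the marginal log-likelihood $h$ and by $M$.

The local behaviour of $h$ depends on the statistic
\[
\Lambda_n=\Big(1+\frac1{k-1}\sum_{i=2}^k\log\frac{Z_1-Z_i}{Z_1}\Big)\Big(\frac1{k-1}\sum_{i=2}^k\frac{Z_1}{Z_1-Z_i}\Big)-1,
\]
which does not involve $a(n/k)$. It has the sign of the profile score of $Z_2,\dots,Z_k$ when the endpoint is placed at $Z_1$. A negative value means that these excesses favour an endpoint below the sample maximum. Define the \emph{regular event} by
\[
\Reg=\begin{cases}\text{the sure event},&\gamma_0>0,\\ \{\Lambda_n>0\},&-1/2<\gamma_0\le0,\\ \emptyset,&\gamma_0\le-1/2.\end{cases}
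\]
We say that a quantity tends to zero on $\Reg$ if its product with $\mathbf 1_{\Reg}$ does, and likewise on $\Reg^c$.

\begin{proposition}[Local bounds]\label{prop:local}
There are constants $\eps_0,c_0>0$ and random variables $t_n$ and $r_n>0$, with $t_n\to\gamma_0$, $M[t_n]\to1$ and $\sqrt k\,r_n\to0$, such that the following holds with $J=[\gamma_0-\eps_0,\gamma_0+\eps_0]$.
\begin{itemize}
\item[(i)] W.h.p., $\operatorname{sgn}(t-t_n)\,\dot h(t)\le-c_0k|t-t_n|$ for all $t\in J$ with $|t-t_n|\ge r_n$.
\item[(ii)] On $\Reg$, at $t=t_n+x/\sqrt k$ and locally uniformly in $x$, both $\dot h/\sqrt k$ and $\sqrt k\,Q$ tend to $-x/(1+2\gamma_0)$. Here $Q=-1-d\log M/dt$ is the profile score.
\item[(iii)] On $\Reg^c$, $\sqrt k\,r_n/|t_n|\to0$. Moreover, w.h.p.\ $t_n<0$ and $|\dot h(t)|\ge1/r_n$ for all $t\in J$ with $|t-t_n|\ge r_n$.
\end{itemize}
\end{proposition}

\begin{proposition}[Global bounds]\label{prop:global}
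For every $\eps>0$ there is $c>0$ such that, for every fixed $L$, w.h.p.
\[
\sum_{j\in\mathbb Z,\ j<L}\ \sup\big\{e^{h(t)}:\ j\le t\le j+1,\ |t-\gamma_0|\ge\eps\big\}\le e^{-ck}\max_{|t-\gamma_0|\le\eps}e^{h(t)} .
\]
Let $\ell_n=\av{\max(-\log Z,0)}\in[0,\infty]$. For every $\delta>0$ there is $C$ such that w.h.p.
\[
h(t)\le-(k-1)\log t+k\min(\ell_n,\ \delta t+C)+C\qquad\text{for all }t\ge1 .
\]
\end{proposition}

\subsection{Asymptotic theory of the posterior distribution}

We normalise the prior so that $q_n(\theta_0)=1$.

\begin{cond}\label{cond:prior}
\textup{(a)} For every $\eta>0$ there is a neighbourhood of $\theta_0$ on which $|q_n-1|\le\eta$ w.h.p.

\textup{(b)} There is a function $\bar\pi\ge0$ with $\sup_x\int_x^{x+1}\bar\pi<\infty$ such that w.h.p.\ $q_n(\gamma,\sigma)\le e^{o(k)}\bar\pi(\gamma)$ for all $(\gamma,\sigma)$, where the $o(k)$ term is a deterministic sequence.
\end{cond}

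\begin{cond}\label{cond:ties}
Either $\bar\pi$ vanishes on $(\Gamma,\infty)$ for some $\Gamma>0$, or $\ell_n=O_\PP(1)$.
\end{cond}

\begin{example}
Condition \ref{cond:prior} holds for every prior allowed by \cite[Condition 2]{DPR}, extended by zero to $\gamma\le-1/2$. It also holds, whatever $\gamma_0$ is, for the flat prior $d\gamma\,d\sigma/\sigma$ on $\RR\times(0,\infty)$. The first alternative in Condition \ref{cond:ties} puts no restriction on $F_0$. The second holds if $vU'(v)\ge c\,a(v)$ for large $v$, in particular under the von Mises condition, because then $Z_i\ge c'\min(1,-\log u_i)$ w.h.p., with $u_i$ uniform order statistics.
\end{example}

Let $\hat\theta_n=(\hat\gamma_n,\hat\sigma_n)$ be the vector of marginal posterior medians. For $\gamma<0$ let
\[
\mu_\gamma(d\tau)\propto|\tau|^{k-1}\prod_{i=1}^k(1+\tau Z_i)^{-1-1/\gamma}\,d\tau,\qquad \tau_*<\tau<0 .
\]
This is the posterior of $\tau$, and hence of the endpoint $1/|\tau|$, when the shape is known to be $\gamma$ and the prior is $d\sigma/\sigma$.

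\begin{theorem}\label{thm:main}
Let $F_0\in\mathcal D(G_{\gamma_0})$ with $\gamma_0\in\RR$, let $k$ be any intermediate sequence, and assume Conditions \ref{cond:prior} and \ref{cond:ties}. Then $\Pi_n$ is proper w.h.p., $\hat\theta_n\to\theta_0$, and:
\begin{itemize}
\item (Contraction rate) There are constants $C,c,x_0>0$ such that w.h.p.
\[
\Pi_n(\|\theta-\hat\theta_n\|>x)\le Ce^{-ckx^2}\qquad\text{for all }0<x\le x_0 .
\]
\item (Bernstein--von Mises, regular regime) On $\Reg$,
\[
\big\|\Pi_n\big(\sqrt k(\theta-\hat\theta_n)\in\cdot\big)-\mathcal N(0,I^{-1})\big\|_\TV\to0,
\]
and $\hat\theta_n$ is within $o_\PP(k^{-1/2})$ of a solution of the likelihood equations.
\item (Bernstein--von Mises, singular regime) On $\Reg^c$, $\hat\gamma_n<0$ w.h.p.\ and
\[
\big\|\Pi_n\big((\gamma,\tau)\in\cdot\big)-\mathcal N(\hat\gamma_n,\hat\gamma_n^2/k)\otimes\mu_{\hat\gamma_n}\big\|_\TV\to0 .
\]
Moreover $\sqrt k\,(\tau\hat\sigma_n/\hat\gamma_n-1)\to0$ in posterior probability.
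\end{itemize}
In particular, $\|\Pi_n(\gamma\in\cdot)-\mathcal N(\hat\gamma_n,v_n/k)\|_\TV\to0$, where $v_n=(1+\hat\gamma_n)^2$ on $\Reg$ and $v_n=\hat\gamma_n^2$ on $\Reg^c$.
\end{theorem}

\begin{rem}
Condition \ref{cond:ties} cannot simply be deleted, even under second-order assumptions. Take $Y=\lfloor\xi+\xi^{1/4}\rfloor$ with $\xi$ standard Pareto, and $k=\lfloor n^{0.55}\rfloor$. Condition \ref{cond:second} below holds with $\gamma_0=1$, $\rho=-3/4$ and $\sqrt kA(n/k)\to0$. Before rounding, the spacing above the threshold is $O_\PP(n/k^2)=o_\PP(1)$, and the fractional part of the threshold is asymptotically uniform. Hence $Z_k=0$ w.h.p. For each $\gamma>k$ the likelihood then diverges as $\sigma\to0$, so the flat prior gives an improper posterior. The condition is also implicit in \cite{DPR}: letting first $\sigma$ and then $\tau$ tend to infinity in the last bound of their Theorem 2.4 gives $\ell_n=O_\PP(1)$.
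\end{rem}

\section{Frequentist behaviour of the two regimes}\label{sec:freq}

\subsection{The range of the classical Bernstein--von Mises theorem}

For $\gamma_0>-1/2$, say that the \emph{classical BvM theorem holds} if, for some random centre $\theta_n'$, the posterior law of $\sqrt k(\theta-\theta_n')$ tends to $\mathcal N(0,I^{-1})$ in total variation. Since $\gamma_0^2<(1+\gamma_0)^2$, Theorem \ref{thm:main} shows that this happens if and only if $\PP(\Reg)\to1$. We compute this probability under the usual second-order condition.

\begin{cond}\label{cond:second}
There are $\rho\le0$ and a function $A$ of constant sign, with $A(v)\to0$ and $|A|$ regularly varying of index $\rho$, such that
\[
\lim_{v\to\infty}\frac1{A(v)}\Big(\frac{U(vx)-U(v)}{a(v)}-\frac{x^{\gamma_0}-1}{\gamma_0}\Big)=\int_1^xs^{\gamma_0-1}\int_1^su^{\rho-1}\,du\,ds,\qquad x>0 .
\]
\end{cond}

\begin{theorem}\label{thm:regime}
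\textup{(a)} Let $-1/2<\gamma_0<0$ and assume Condition \ref{cond:second} with $\rho<0$. Put $A^-=\max(-A,0)$. For every intermediate sequence,
\[
\PP(\Reg)=\exp\big\{-k\,(\kappa A^-(n/k))^{1/\beta}\big\}+o(1),\qquad
\kappa=\frac{|\rho|(1-\beta)(1-2\beta)}{\beta(\beta-\rho)(1-\rho)(1-\beta-\rho)} .
\]
Thus $\PP(\Reg)\to1$ if and only if $k^{\beta}A^-(n/k)\to0$.

\textup{(b)} Let $F_0$ be standard normal and $k=\lfloor n^r\rfloor$ with $0<r<1$. Then $\PP(\Reg)\to1$ if $r<3/4$, and $\PP(\Reg)\to0$ if $r>3/4$.
\end{theorem}

For $U(v)=-v^{\gamma_0}-v^{\gamma_0+\rho}$ one has $A(v)\sim\rho(\beta-\rho)\beta^{-1}v^\rho<0$. With $k=\lfloor n/\log n\rfloor$, part (a) gives $\PP(\Reg)\to0$. Together with part (b) and Theorem \ref{thm:main}, this proves the following.

\begin{corollary}
Let $\gamma_0>-1/2$. Under Conditions \ref{cond:prior} and \ref{cond:ties}, the classical BvM theorem holds for all $F_0\in\mathcal D(G_{\gamma_0})$ and all intermediate sequences if and only if $\gamma_0>0$.
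\end{corollary}

\subsection{Asymptotic theory of credible intervals}

Let $\mathcal C_n$ be the equal-tailed credible interval for $\gamma$ of level $1-\alpha$. Let $\Phi$ be the standard normal distribution function and $z=\Phi^{-1}(1-\alpha/2)$. The fitted endpoint is $e(\theta)=Y_{n-k,n}+a(n/k)\sigma/|\gamma|$ for $\gamma<0$, and $e(\theta)=\infty$ otherwise.

\begin{theorem}\label{thm:coverage}
Let $\gamma_0\in\RR$. Assume Conditions \ref{cond:prior}--\ref{cond:second} and $\sqrt kA(n/k)\to\lambda\in\RR$. Put $s_0=\max(1+\gamma_0,-\gamma_0)$. Then $v_n\to s_0^2$, and $\PP(\Reg)\to1$ if $\gamma_0>-1/2$. Moreover:
\begin{itemize}
\item (Contraction rate) There is $c>0$ such that $\Pi_n(\|\theta-\theta_0\|>\eps_n)=O_\PP(e^{-ck\eps_n^2})$ whenever $\eps_n\to0$ and $\sqrt k\eps_n\to\infty$.
\item (Coverage probability, index)
\[
\PP(\gamma_0\in\mathcal C_n)\to\Phi(z-b)-\Phi(-z-b),\qquad b=\frac{\lambda}{(1-\rho)(s_0-\rho)} .
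\]
The limit is $1-\alpha$ if and only if $\lambda=0$.
\item (Coverage probability, endpoint) If $\gamma_0\le-1/2$, or if $-1/2<\gamma_0<0$ and $\lambda=0$, then
\[
\Pi_n\big(e(\theta)\le y^*\big)\Rightarrow\mathrm{Uniform}(0,1).
\]
Hence one-sided and equal-tailed credible intervals for $y^*$ have asymptotically nominal coverage.
\end{itemize}
\end{theorem}

For $\gamma_0>-1/2$, the first two items and Theorem \ref{thm:main} recover \cite[Theorem 2.8]{DPR}, with the MLE as centre. For $\gamma_0\le-1/2$, the smaller variance of the singular regime is the correct frequentist variance, and the endpoint intervals stay calibrated even when $\lambda\ne0$. The situation is different when the singular regime is caused by bias. The interval $\mathcal C_n$ then covers no deterministic target at all.

\begin{proposition}\label{prop:nocover}
Let $-1/2<\gamma_0\le0$. Under the assumptions of Theorem \ref{thm:main}, $\PP(\Lambda_n\le0,\ \gamma_n\in\mathcal C_n)\to0$ for every deterministic sequence $\gamma_n$.
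\end{proposition}

\appendix
\section{Supplement: proofs}

Below, $c$ and $C$ are positive constants and $C_n$ is a positive $O_\PP(1)$ variable. All three may change from line to line.

\subsection{Preliminaries}

We use the standard representation $Y_{n-k,n}=U(\xi)$, $Y_{n-i+1,n}=U(\xi/u_i)$. Here $k\xi/n=1+O_\PP(k^{-1/2})$, and $u_1<\dots<u_k$ are the order statistics of $k$ uniform variables independent of $\xi$. Writing the $u_i$ as ratios of sums of exponential variables gives $C_n^{-1}\le ku_i/i\le C_n$ for all $i$. Given $(\xi,u_2,\dots,u_k)$, the ratio $u_1/u_2$ is uniform on $(0,1)$.

\begin{lemma}\label{lem:data}
Let $\eps>0$.
\begin{itemize}
\item[(a)] $Z_{\lceil ku\rceil}\to(u^{-\gamma_0}-1)/\gamma_0$ for $0<u<1$, and $\tau_*\to-\beta$.
\item[(b)] $Z_i\le C_n(k/i)^{\max(\gamma_0,0)+\eps}$ for all $i$, and $Z_1-Z_i\ge C_n^{-1}(k/i)^{\gamma_0-\eps}$ for all $i\ge2$, w.h.p. If $\gamma_0<0$, also $Z_1-Z_i\le C_n(i/k)^{\beta-\eps}$.
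\item[(c)] Let $Z_1'$ be a copy of $Z_1$, conditionally independent of it given $(\xi,u_2,\dots,u_k)$. Then $|Z_1-Z_1'|>k^{\gamma_0-\eps}$ w.h.p.
\end{itemize}
\end{lemma}

\begin{proof}
The function $a$ is regularly varying of index $\gamma_0$, and $y^*-U\sim a/\beta$ if $\gamma_0<0$. Potter's bounds give $\frac12x^{\gamma_0-\eps}\le a(vx)/a(v)\le2x^{\gamma_0+\eps}$ for $x\ge1$ and large $v$; see \cite[Lemma 1.2.9 and Appendix B]{HF}. Part (a) and the last bound in (b) follow from these facts and \eqref{eq:first}. The first bound in (b) follows by summing the increments of $U$ over dyadic intervals.

For the second bound, fix $\eta>0$. With probability $1/(1+\eta)$ we have $u_2/u_1\ge1+\eta$. On this event, for large $\xi$ and all $i\ge2$,
\[
U(\xi/u_1)-U(\xi/u_i)\ge U((1+\eta)\xi/u_i)-U(\xi/u_i)\ge c_\eta\,a(\xi/u_i).
\]
Now apply Potter's bounds and let $\eta$ be small.

For (c), $(Z_1-Z_1')\,a(n/k)/a(\xi/u_2)$ converges in law to the difference of two independent GP variables, which has no atom at zero. Also $a(\xi/u_2)/a(n/k)\ge k^{\gamma_0-\eps/2}$ w.h.p.
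\end{proof}

Put $V_i=Z_i/(1+\tau Z_i)$ and, for $\tau<0$, $W_i=|\tau|V_i$. Both decrease in $\tau$. Lemma \ref{lem:data}(b) gives the following envelopes, for every $\eps>0$ and uniformly over $i\ge2$ and $\tau\ge\tau_*$:
\begin{align}
W_i&\le\frac{Z_i}{Z_1-Z_i}\le C_n(k/i)^{\beta+\eps},\label{eq:envW}\\
V_i&\le Z_i+\frac{Z_i^2}{Z_1-Z_i}\le C_n(k/i)^{\beta+\eps}\qquad\text{if }\gamma_0\le0.\label{eq:envV}
\end{align}

We use dominated convergence in the following form. Consider an average of a continuous function of $(\tau,Z_i)$, with $\tau$ bounded and summands at most $C_n(k/i)^p$ in absolute value, where $p<1$. It converges uniformly in $\tau$ to its expectation under the GP law with parameter $\theta_0$. Indeed, the indices $i\le\delta k$ contribute at most $C_n\delta^{1-p}$, and Lemma \ref{lem:data}(a) handles the others. We mark such limits by a subscript $0$.

\paragraph{Identities.} Let $N=-M'$ and $R=\av{V^2}/\av V^2\in[1,k]$. We have $T'=\av V$, $T''=-\av{V^2}$ and
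\begin{equation}\label{eq:MN}
M=\int_0^1\av{V(s\tau)}\,ds,\quad N=\int_0^1s\av{V(s\tau)^2}\,ds,\quad N'=-2\int_0^1s^2\av{V(s\tau)^3}\,ds .
\end{equation}
Differentiation gives
\begin{equation}\label{eq:hdot}
\dot h=(k-1)Q+R-1,\qquad Q=\frac N{MT'}-1\ge-1,
\end{equation}
and
\begin{equation}\label{eq:grim}
\tau^2MT'Q=\av{(1+\tau Z)^{-1}}(1+T)-1 .
\end{equation}
By \eqref{eq:hdot}, $-(k-1)\,d\log M/dt=\dot h+k-R$. Hence, for all $s$ and $t$,
\begin{equation}\label{eq:logM}
\dot h\ge-k,\qquad |\log M[t]-\log M[s]|\le\frac{|h(t)-h(s)|}{k-1}+|t-s| .
\end{equation}
For $\tau<0$ put $w=1/\av W=-d\log|\tau|/dt$. Then
\begin{equation}\label{eq:psi}
1+Q=\frac1{|t|}-w,\qquad \dot h=(k-1)\Big(\frac1{|t|}-\psi\Big),\qquad \psi:=w+\frac{k-R}{k-1}.
\end{equation}
In particular $w$ and $1+Q$ both lie in $[0,1/|t|]$. By the Cauchy--Schwarz inequality, $R'=2(\av{V^2}^2-\av V\av{V^3})/\av V^3\le0$. Therefore
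\begin{equation}\label{eq:psidot}
\dot\psi\ge\dot w=\frac{\av{W+W^2}}{\av W^3}>0 .
\end{equation}
With $\omega_i=W_i/\sum_jW_j$ we have $R=k\sum_i\omega_i^2$, so $k-R\le2k(1-\omega_1)$. Since $w\le k/W_1$,
\begin{equation}\label{eq:psiup}
\psi\le\frac{k+4\sum_{i\ge2}W_i}{W_1}.
\end{equation}

\begin{lemma}\label{lem:limit}
On compact subsets of $(-\beta,\infty)$, $T$, $M$ and $Q$ converge uniformly together with their first derivatives, and $R$ converges uniformly. The limit $T_0$ is an increasing bijection of $(-\beta,\infty)$, and
\[
Q_0(\tau)=\frac{(\gamma_0-\tau)\operatorname{Var}\{Z/(1+\tau Z)\}}{M_0(\tau)\,T_0'(\tau)},
\]
where $Z$ is GP with parameter $\theta_0$. Consequently $\dot h(t)/k$ converges locally uniformly on $(-\beta,\infty)$ to a continuous function with the sign of $\gamma_0-t$.
\end{lemma}

\begin{proof}
The convergence is dominated convergence. Integration by parts gives $\EE\phi(Z)=\EE\{\phi'(Z)(1+\gamma_0Z)\}$ for smooth monotone $\phi$ with $\phi(0)=0$. Put $B_j=\EE(1+\tau Z)^{-j}$. The choices $\phi(x)=\log(1+\tau x)$ and $\phi(x)=1-(1+\tau x)^{-1}$ yield
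\[
T_0=\gamma_0+(\tau-\gamma_0)B_1,\qquad 1-B_1=\gamma_0B_1+(\tau-\gamma_0)B_2 .
\]
Thus $B_1(1+T_0)-1=(\gamma_0-\tau)(B_2-B_1^2)$, and \eqref{eq:grim} gives $Q_0$. Finally $T_0(0)=0$, $T_0(\gamma_0)=\gamma_0$ and $T_0(\infty)=\infty$.
\end{proof}

For $\gamma_0>-1/2$, direct calculation gives
\begin{equation}\label{eq:values}
M_0(\gamma_0)=1,\qquad T_0'(\gamma_0)=\frac1{1+\gamma_0},\qquad Q_0'(\gamma_0)=-\frac1{(1+\gamma_0)(1+2\gamma_0)},
\end{equation}
with right derivatives if $\gamma_0\le0$.

\begin{lemma}\label{lem:deep}
Define $\tau^-\in(\tau_*,0)$ by $W_1(\tau^-)=k^{\beta+3}$, and let $t^-=T(\tau^-)$. Then $t^-\to-\beta$, and w.h.p.\ $\dot h(t)\ge(k-1)/(2|t|)$ for all $t\le t^-$.
\end{lemma}

\begin{proof}
For $\tau<0$ we have $|t|=\av{\log(1+W)}$. At $\tau^-$, the term $i=1$ contributes $O(k^{-1}\log k)$, the others are dominated by \eqref{eq:envW}, and $\tau^-\to-\beta$. Hence $t^-\to T_0(-\beta)=-\beta$. By \eqref{eq:envW} and \eqref{eq:psiup}, w.h.p.\ $|t|\psi\le k^{\beta+2}\log(1+W_1)/W_1\le1/2$ for all $t\le t^-$. Now use \eqref{eq:psi}.
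\end{proof}

We also use an elementary \emph{shift bound}. If a probability density on an interval has logarithmic derivative at most $-b$ to the right of $s$, then its mass to the right of $s+x$ is at most $e^{-bx}$. This follows by translating the integral by $x$. The analogous bound holds on the left.

\subsection{Proof of Proposition \ref{prop:local}}

If $\gamma_0\ne0$, then $t_n\to\gamma_0$ implies $T^{-1}(t_n)\to\gamma_0$, by Lemmas \ref{lem:data}(a) and \ref{lem:limit}. Hence $M[t_n]\to1$ is automatic in that case.

\subsubsection*{Case 1: $\gamma_0>0$}

By Lemma \ref{lem:limit} and \eqref{eq:values}, on a small interval $J$ we have w.h.p.\ $\dot Q\le-c$ and $\dot h=(k-1)Q+O(1)$. Also $Q$ has a unique zero $t_n$ in $J$, and $t_n\to\gamma_0$. Statements (i) and (ii) follow with $r_n=k^{-3/4}$.

\subsubsection*{Case 2: $-1/2<\gamma_0\le0$}

Fix $\eps$ by $\beta+10\eps=1/2$. Note that $Z_1\le k^{\eps/8}$ w.h.p.

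\emph{Step 1: removing the maximum.} A tilde marks a function computed from $Z_2,\dots,Z_k$ alone. By \eqref{eq:grim}, $\Lambda_n$ has the sign of $\tilde Q(\tau_*)$. We have
\begin{equation}\label{eq:ints}
\begin{gathered}
\int_0^1V_i(s\tau)\,ds\le\max(Z_i,V_i),\qquad\int_0^1V_i(s\tau)^2\,ds=Z_iV_i,\\
\int_0^1V_i(s\tau)^3\,ds=\tfrac12Z_iV_i(Z_i+V_i).
\end{gathered}
\end{equation}
By \eqref{eq:envV} and \eqref{eq:MN}, the summands of $\tilde T,\tilde T',\tilde T'',\tilde M,\tilde N,\tilde N'$ are bounded by $C_n(k/i)^{2\beta+3\eps}$ on $[\tau_*,\gamma_0+1]$. These functions therefore converge uniformly on this interval, with the limits evaluated at $\max(\tau,\gamma_0)$. The limits are continuous on $[\gamma_0,\gamma_0+1]$. By \eqref{eq:values} there are $\eps_1\in(0,1)$ and $c>0$ such that w.h.p., on $I_n=[\tau_*,\gamma_0+\eps_1]$,
\begin{equation}\label{eq:tilde}
-\tilde Q',\ \tilde T',\ \tilde M\in[c,1/c].
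\end{equation}
Also $\tilde Q(\tau_*)\to0$ and $\tilde T(\tau_*)\to\gamma_0$. Choose $\eps_0<T_0(\gamma_0+\eps_1)-\gamma_0$, so that $T^{-1}(J)\subset I_n$ w.h.p.

\emph{Step 2: anti-concentration.} Let $\phi$ be $\tilde Q$, $\tilde T$ or the identity, and let $x_n$ be deterministic. We claim that
\begin{equation}\label{eq:anti}
|\phi(\tau_*)-x_n|>k^{-\beta-\eps}\quad\text{w.h.p.}
\end{equation}
Let $E$ be the event that \eqref{eq:anti} fails, and let $E'$ be the same event with $Z_1'$ in place of $Z_1$. Conditional independence and Jensen's inequality give $\PP(E)^2\le\PP(E\cap E')$. The function $\phi$ is the same for both samples, and w.h.p.\ $|\phi'|\ge c$ between $-1/Z_1$ and $-1/Z_1'$. So on $E\cap E'$ we have w.h.p.
\[
|Z_1-Z_1'|\le CZ_1Z_1'k^{-\beta-\eps}\le k^{-\beta-\eps/2}.
\]
By Lemma \ref{lem:data}(c), this has vanishing probability.

\emph{Step 3: restoring the maximum.} Put $y=\tau-\tau_*$, so that $V_1=1/y$. W.h.p.\ the following bounds hold on $I_n$:
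\begin{align}
|T-\tilde T|&\le Ck^{-1}\log k&&\text{if }\tau\ge\tau^-,\label{eq:TT}\\
\Big|\frac{\dot h}{k-1}-\tilde Q\Big|+|Q-\tilde Q|+|T'-\tilde T'|+|M-\tilde M|&\le\frac{Ck^{\eps-1}}y&&\text{if }y\ge k^{2\eps-1},\label{eq:bulk}\\
\frac{\dot h}{k-1}&\ge\tilde Q-k^{3\eps-1}&&\text{if }\tau^-\le\tau\le\tau_*/2.\label{eq:layer}
\end{align}
The first holds because $|\log(1+\tau Z_1)|\le C\log k$. For the second, \eqref{eq:ints} shows that the summands $i=1$ of $T'$, $M$ and $N$ are at most $Ck^\eps/y$. Moreover $R/k\le C/k+C/(ky)^2\le Ck^{\eps-1}/y$, and we apply \eqref{eq:hdot}. For the third, $w\le\tilde w$ and $|T|\ge|\tilde T|=|\tau|\tilde M\ge ck^{-\eps}$. Then \eqref{eq:hdot} and \eqref{eq:psi} give $\dot h/(k-1)\ge Q\ge\tilde Q-|T-\tilde T|/\tilde T^2$.

\emph{Step 4: the event $\Reg$.} By \eqref{eq:anti}, $\tilde Q(\tau_*)>k^{-\beta-\eps}$ w.h.p. Thus $\tilde Q$ has a unique zero $\tau_n$ in $I_n$, with $\tau_n\to\gamma_0$ and $\tau_n-\tau_*\ge ck^{-\beta-\eps}$. Put
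\[
t_n=T(\tau_n),\qquad r_n=k^{-1/2-\eps/2},\qquad y_0=k^{-1/2+2\eps}=o(k^{-\beta-\eps}).
\]
For $y\ge y_0$, the error in \eqref{eq:bulk} is $O(k^{-1/2-\eps})$. With \eqref{eq:tilde} and \eqref{eq:values}, this gives (i) on that range. It also gives (ii), $t_n\to\gamma_0$ and $M[t_n]\to1$. For $\tau\ge\tau^-$ and $y\le y_0$, we have $\tau_n-\tau\ge ck^{-\beta-\eps}$. Then \eqref{eq:layer} gives $\dot h\ge ck(\tau_n-\tau)$, and \eqref{eq:TT} gives $t_n-t\le C(\tau_n-\tau)$. For $t\in J$ with $t\le t^-$, Lemma \ref{lem:deep} gives $\dot h\ge ck$. This completes (i).

\emph{Step 5: the event $\Reg^c$.} Now $\tilde Q(\tau_*)<-k^{-\beta-\eps}$ w.h.p. Put
\[
t_n=\tilde T(\tau_*),\qquad r_n=k^{\beta-1+4\eps},\qquad y_1=k^{\beta-1+3\eps}.
\]
Here $t_n$ is the negative Hill estimator. Since $-t_n=\tilde M(\tau_*)/Z_1\ge ck^{-\eps}$, we have $\sqrt k\,r_n/|t_n|\to0$. By \eqref{eq:tilde} and \eqref{eq:TT}, for $\tau\ge\tau^-$,
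\begin{equation}\label{eq:ty}
cy-Ck^{-1}\log k\le t-t_n\le y/c+Ck^{-1}\log k .
\end{equation}
If $t\in J$ and $t\le t_n-r_n$, it follows that $t<t^-$, so $\dot h\ge ck$. If $t\in J$ and $t\ge t_n+r_n$, then $t>t^-$, because $y\le k^{-3}$ at $\tau^-$. Hence $y\ge c(t-t_n)/2\ge y_1$. The error in \eqref{eq:bulk} is then $O(k^{-\beta-2\eps})$, so
\[
\dot h\le\tfrac12(k-1)\tilde Q\le-\tfrac12(k-1)(k^{-\beta-\eps}+cy).
\]
These bounds give (i) and (iii). Finally, \eqref{eq:ty} shows that $T^{-1}(t_n)/\tau_*\to1$. Hence $M[t_n]=(1+o_\PP(1))\tilde M(\tau_*)\to1$.

\subsubsection*{Case 3: $-1\le\gamma_0\le-1/2$}

We claim that for every $K$ there is $\delta>0$ such that w.h.p.
\begin{equation}\label{eq:steep}
\dot\psi(t)\ge K\quad\text{whenever }t\le\gamma_0+\delta\text{ and }\psi(t)\ge1/4 .
\end{equation}
If $\psi\ge1/4$, then \eqref{eq:psiup} and \eqref{eq:envW} give $W_1\le k^{5/4}$ w.h.p., so $W_1^{3/4}/k\to0$. The rest of $\av{W^{3/4}}$ is largest at $\tau_*$, where it converges to a finite limit by \eqref{eq:envW}. Thus $\av{W^{3/4}}\le C$. H\"older's inequality $\av W\le\av{W^2}^{1/5}\av{W^{3/4}}^{4/5}$ and \eqref{eq:psidot} give
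\[
\dot\psi\ge c\av{W^2}^{2/5}.
\]
The average $\av{W^2}$ decreases in $t$. As $\delta\downarrow0$, its limit at $t=\gamma_0+\delta$ increases to $\int_0^1(u^{-\beta}-1)^2du=\infty$. This proves \eqref{eq:steep}.

Take $\eps_0\le1/4$ such that \eqref{eq:steep} holds on $J$ with $K=17$. Since $\psi$ increases, $\{\psi\ge1/4\}$ is a right subinterval of $J$. On it, $\ddot h=(k-1)(t^{-2}-\dot\psi)\le-(k-1)$. On the rest of $J$, $\dot h\ge(k-1)/2$. By Lemmas \ref{lem:limit} and \ref{lem:deep}, $\dot h$ has a zero $t_n\to\gamma_0$, which is therefore unique in $J$. This gives (i). For each fixed $K$, the same argument with a larger constant in \eqref{eq:steep} shows that w.h.p.\ $|\dot h(t)|\ge\sqrt{Kk}$ for $t\in J$ with $|t-t_n|\ge(Kk)^{-1/2}$. Letting $K=K_n\to\infty$ slowly gives (iii) with $r_n=(K_nk)^{-1/2}$.

\subsubsection*{Case 4: $\gamma_0<-1$}

Let $\eps_0=(\beta-1)/2$. Define $\tau^+$ by $1+\tau^+Z_1=k^{-\beta+1/8}$, and let $t^+=T(\tau^+)$. For $i\le k^{1/(16\beta)}$, Lemma \ref{lem:data}(b) gives w.h.p.
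\[
1+\tau^+Z_i\le1+\tau^+Z_1+(Z_1-Z_i)/Z_1\le2(1+\tau^+Z_1).
\]
Hence $W_i\ge W_1/3$ for these indices, and $R/k\le\omega_1\to0$ at $t^+$. Thus $\psi(t^+)\ge1-o_\PP(1)$. Since $\psi$ increases, w.h.p.\ $\dot h\le-ck$ on $J\cap[t^+,\infty)$. By Lemma \ref{lem:deep}, $\dot h\ge ck$ on $J\cap(-\infty,t^-]$. By \eqref{eq:envV} with a small $\eps$, w.h.p.
\[
k(t^+-t^-)\le C\log k+(\tau^+-\tau^-)\sum_{i\ge2}V_i(\tau^-)\le C\log k+C_nk^{1/8+\eps}\le k^{1/4}.
\]
So (i) and (iii) hold with $t_n=t^-$ and $r_n=k^{-3/4}$. \qed

\subsection{Proof of Proposition \ref{prop:global}}

We may take $\eps$ small. Let $\bar h$ be the maximum of $h$ on $[\gamma_0-\eps,\gamma_0+\eps]$. By Lemma \ref{lem:limit}, w.h.p.\ $h$ decreases on $[\gamma_0+\eps/2,L+1]$ and $h(\gamma_0+\eps)\le\bar h-ck$, with $c$ independent of $L$.

If $\gamma_0\le0$, Lemma \ref{lem:deep} similarly gives $h\le\bar h-ck$ on $(-\infty,\gamma_0-\eps]$. If $\gamma_0>0$, Lemma \ref{lem:limit} gives $h\le\bar h-ck$ on $[\eta,\gamma_0-\eps]$ for each small $\eta>0$, with $c$ independent of $\eta$. Since $\dot h\ge-k$ and $t^-\to0$, we have $h\le h(\eta)+2k\eta$ on $[t^-,\eta]$. Also $h$ increases on $(-\infty,t^-]$. Taking $\eta<c/4$ gives $h\le\bar h-ck/2$ on $(-\infty,\gamma_0-\eps]$.

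In all cases Lemma \ref{lem:deep} gives
\[
h(t)\le h(-\beta-1)-\frac{k-1}2\log\frac{|t|}{\beta+1},\qquad t\le-\beta-1 .
\]
The suprema are therefore summable over $j<L$, and the first claim follows.

For $t\ge1$ write $h=-(k-1)\log t+k(\log\tau-t)-\log(\tau T')$. The function $\tau T'$ increases and has a positive limit at $t=1$. Next, $\log\tau-t=-\av{\log(Z+1/\tau)}\le\ell_n$. Finally, for some $z_\delta>0$, w.h.p.\ at least a fraction $1/(1+\delta)$ of the $Z_i$ exceed $z_\delta$. Then $(1+\delta)t\ge\log(\tau z_\delta)$, that is, $\log\tau-t\le\delta t-\log z_\delta$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\nu_n$ be the law on $J$ with density proportional to $e^h$. Let $G$ be Gamma with shape $k-1$ and rate $k$, with law $P_G$. Put $\Pi_n^\circ=\nu_n\otimes P_G$ and $\theta_n=(t_n,M[t_n])$. Let $\bar h=h(\bar t)$ be the maximum of $h$ on $J$. By Proposition \ref{prop:local}(i), $|\bar t-t_n|\le r_n$. By \eqref{eq:logM},
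\begin{equation}\label{eq:norm}
\int_Je^h\ge e^{\bar h-1}/k .
\end{equation}

\emph{Step 1: concentration of $\Pi_n^\circ$.} For $k^{-1/2}\le x\le1/2$ let
\[
\mathcal A(x)=\{(t,g):\ t\in J,\ |t-t_n|\le x,\ h(t)\ge\bar h-(k-1)x,\ |g-1|\le x\}.
\]
Between $\bar t$ and $t_n$, the derivative $|d\log M/dt|=1+Q$ is $O(1)$ on $\Reg$ and at most $1/|t|$ on $\Reg^c$. So $\log M[\bar t]-\log M[t_n]=o_\PP(k^{-1/2})$. By \eqref{eq:logM} and \eqref{eq:factor}, w.h.p.\ $\|\theta-\theta_n\|\le Cx$ on $\mathcal A(x)$. The shift bound with Proposition \ref{prop:local}(i), the bound \eqref{eq:norm}, and Chernoff's bound for $G$ give
\begin{equation}\label{eq:conc}
\Pi_n^\circ(\mathcal A(x)^c)\le2e^{-c_0kx^2/4}+Cke^{-(k-1)x}+Ce^{-ckx^2}\le Ce^{-ckx^2}.
\end{equation}

\emph{Step 2: comparison with $\Pi_n$.} Fix $x_0$ so small that $1/2\le q_n\le2$ on $\mathcal A(x_0)$ w.h.p. Let $m(dt,dg)=q_ne^{h(t)}dt\,P_G(dg)$ be the unnormalised posterior. By \eqref{eq:norm} and \eqref{eq:conc}, $m(\mathcal A(x_0))\ge ce^{\bar h}/k$.

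Condition \ref{cond:prior}(b) gives $\int_j^{j+1}\bar\pi(t/g)\,dt\le C(1+g)$. Hence, for Borel sets $S\subset[j,j+1]$ and $S'\subset(0,\infty)$,
\begin{equation}\label{eq:block}
m(S\times S')\le e^{o(k)}\,\sup_Se^h\ \EE\big[(1+G)\mathbf 1\{G\in S'\}\big].
\end{equation}
At a point outside $\mathcal A(x_0)$ with $t\in J$, either $h(t)\le\bar h-ck$ or $|g-1|>x_0$. Together with the first bound of Proposition \ref{prop:global}, this gives w.h.p.
\[
m(\mathcal A(x_0)^c\cap\{t<L\})\le e^{\bar h-ck}
\]
for every integer $L$, with $c$ independent of $L$.

For $t\ge L$ we use the second bound of Proposition \ref{prop:global}. Note that $\bar h\ge h(\gamma_0+\eps_0)\ge-Ck$ w.h.p. If $\ell_n\le K$, summing \eqref{eq:block} over $j\ge L$ gives $m(t\ge L)\le e^{\bar h-k}$ for $L=L(K)$ large. If instead $\bar\pi$ vanishes above $\Gamma$, only $g\ge j/\Gamma$ contributes to the $j$th block. The expectation in \eqref{eq:block} is then at most $C2^ke^{-kj/(2\Gamma)}$, and $\delta=1/(4\Gamma)$ leads to the same conclusion.

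Under Condition \ref{cond:ties} we thus have $m(\mathcal A(x_0)^c)\le e^{\bar h-ck}$ w.h.p. So $\Pi_n$ is proper and satisfies \eqref{eq:conc} for $x\le x_0$, with other constants. This forces $\|\hat\theta_n-\theta_n\|\le Ck^{-1/2}$ w.h.p. Consistency and the contraction rate follow, the latter being trivial for $x=O(k^{-1/2})$. Condition \ref{cond:prior}(a) now gives
\begin{equation}\label{eq:ref}
\|\Pi_n-\Pi_n^\circ\|_\TV\to0 .
\end{equation}

\emph{Step 3: the regular regime.} Put $x=\sqrt k(t-t_n)$ and $x'=\sqrt k(g-1)$. By Proposition \ref{prop:local}(ii), \eqref{eq:conc} and Stirling's formula, the density of $(x,x')$ under $\Pi_n^\circ$ converges locally uniformly to that of $\mathcal N(0,1+2\gamma_0)\otimes\mathcal N(0,1)$. Since $d\log M/dt\to-1$, the injective map $(x,x')\mapsto\sqrt k(\theta-\theta_n)$ converges in $C^1$ on compact sets to
\[
(x,x')\mapsto(x-\gamma_0x',\,-x-x').
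\]
This linear map is invertible and sends the limit law to $\mathcal N(0,I^{-1})$. Scheff\'e's lemma gives the BvM statement with centre $\theta_n$, and hence $\hat\theta_n=\theta_n+o_\PP(k^{-1/2})$. The likelihood equations read $g=1$, $Q=0$. By Proposition \ref{prop:local}(ii), $Q$ has a zero within $o_\PP(k^{-1/2})$ of $t_n$.

\emph{Step 4: the singular regime.} By Proposition \ref{prop:local}(i), (iii) and the shift bound,
\[
\nu_n(|t-t_n|>(1+x)r_n)\le2e^{-x}.
\]
Thus $\sqrt k(t/t_n-1)\to0$ under $\nu_n$. The logarithmic derivatives of $M$ and $|\tau|$ with respect to $t$ are bounded by $1/|t|$, so their relative fluctuations are also $o(k^{-1/2})$. Given $t$, we have $\gamma=t/G$, and the law of $1/G$ is within $o(1)$ of $\mathcal N(1,1/k)$ in total variation. Hence the law of $(\gamma,t)$ is within $o_\PP(1)$ of $\mathcal N(t_n,t_n^2/k)\otimes\nu_n$. It follows that $\hat\gamma_n/t_n$ and $\hat\sigma_n/M[t_n]$ are both $1+o_\PP(k^{-1/2})$.

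It remains to show that, on $\Reg^c$ and as laws of $t$,
\begin{equation}\label{eq:known}
\|\nu_n-\mu_{\gamma'}\|_\TV\to0\qquad\text{whenever }\gamma'/t_n=1+O_\PP(k^{-1/2}).
\end{equation}
On $t<0$, the density of $\mu_{\gamma'}$ is proportional to $e^{h-\chi}$, where
\begin{equation}\label{eq:chi}
\chi(t)=-(k-1)\log|t|-\frac{kt}{|\gamma'|},\qquad \dot\chi(t)=\frac{k-1}{|t|}-\frac k{|\gamma'|}.
\end{equation}
It is log-concave, because $\dot h-\dot\chi=k/|\gamma'|-(k-1)\psi$ decreases. For fixed $L$ and $|t-t_n|\le Lr_n$, we have $\dot\chi=O_\PP(\sqrt k/|t_n|)=o_\PP(1/r_n)$. So $\dot h-\dot\chi\le-1/(2r_n)$ to the right of $t_n+r_n$, and $\dot h-\dot\chi\ge1/(2r_n)$ to the left of $t_n-r_n$. By the shift bound, both laws give mass at least $1-2e^{-(L-1)/2}$ to $\{|t-t_n|\le Lr_n\}$. On this set the oscillation of $\chi$ tends to zero. This proves \eqref{eq:known}, and we take $\gamma'=\hat\gamma_n$. \qed

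\subsection{Proof of Proposition \ref{prop:nocover}}

On $\Reg^c$, both ends of $\mathcal C_n$ are within $O_\PP(k^{-1/2})$ of $t_n=\tilde T(\tau_*)$. By \eqref{eq:anti}, $|t_n-\gamma_n|>k^{-\beta-\eps}$ w.h.p., and $\beta+\eps<1/2$. \qed

\subsection{Proof of Theorem \ref{thm:regime}}

We first record consequences of Condition \ref{cond:second} for any $\gamma_0<0$. By \cite[Theorem 2.3.3 and Lemma 4.5.4]{HF},
\begin{align*}
\frac{a(vx)}{a(v)}&=x^{\gamma_0}\Big(1+A(v)\frac{x^\rho-1}\rho+o(A(v))\Big),\\
\frac{y^*-U(v)}{a(v)}&=\frac1\beta+\frac{A(v)}{\beta(\beta-\rho)}+o(A(v)).
\end{align*}
Hence $f(v)=\log(y^*-U(v))+\beta\log v$ satisfies $(f(vx)-f(v))/A^*(v)\to(x^\rho-1)/\rho$, where $A^*=\beta A/(\beta-\rho)$. By \cite[Theorem B.2.18]{HF}, the error in this limit is $o(1)\max(1,x^{\rho+\eps})$ uniformly in $x\ge1$, for every $\eps>0$.

Let $\tau^\dagger=-a(n/k)/(y^*-Y_{n-k,n})$ be the value of $\tau$ that gives the true endpoint. Put $t^\dagger=T(\tau^\dagger)$ and $X_i=1+\tau^\dagger Z_i$. Then $\tau^\dagger=\gamma_0+O_\PP(k^{-1/2}+|A(n/k)|)$ and, uniformly in $i$,
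\begin{equation}\label{eq:X}
\log X_i=\beta\log u_i+A^*(n/k)\Big\{\frac{u_i^{-\rho}-1}\rho+o_\PP(1)\max(1,u_i^{-\rho-\eps})\Big\}.
\end{equation}
Averaging gives
\begin{equation}\label{eq:tdag}
t^\dagger=\beta\av{\log u}+\frac{A^*(n/k)}{1-\rho}(1+o_\PP(1)).
\end{equation}

Now let $\beta<1/2$, and suppose that $\rho<0$ or $\sqrt kA(n/k)=O(1)$. The last term of \eqref{eq:X} is then uniformly small, so
\[
\av{1/X}=\av{u^{-\beta}}-\frac{A^*(n/k)}{(1-\beta)(1-\beta-\rho)}(1+o_\PP(1)).
\]
Removing the index $i=1$ changes this average and $t^\dagger$ by $o_\PP(k^{-1/2})$. By \eqref{eq:psi}, $Q(\tau^\dagger)=1/|t^\dagger|-1-1/(\av{1/X}-1)$. Linearising gives
\begin{equation}\label{eq:Qdag}
\tilde Q(\tau^\dagger)=\frac{D_n}{\sqrt k}+\frac{|\rho|+o_\PP(1)}{(\beta-\rho)(1-\rho)(1-\beta-\rho)}A(n/k),\qquad D_n\Rightarrow\mathcal N\Big(0,\frac1{1-2\beta}\Big).
\end{equation}
The limiting variance is that of $\beta^{-2}\{\beta\log u+(1-\beta)^2u^{-\beta}\}$ for a uniform variable $u$.

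\emph{Part (a).} We have $\tau^\dagger-\tau_*=X_1/Z_1=\beta u_1^\beta(1+o_\PP(1))$. By \eqref{eq:Qdag}, \eqref{eq:values} and the uniform convergence of $\tilde Q'$,
\[
\tilde Q(\tau_*)=\frac{\beta}{(1-\beta)(1-2\beta)}\Big\{u_1^\beta(1+o_\PP(1))+\kappa A(n/k)(1+o_\PP(1))\Big\}.
\]
The term $D_n/\sqrt k$ has been absorbed, since $\beta<1/2$ and $ku_1$ is asymptotically standard exponential. The formula for $\PP(\Reg)$ follows along every subsequence on which $k^\beta A(n/k)$ converges in $[-\infty,\infty]$, and hence along the whole sequence.

\emph{Part (b).} Let $b_n=Y_{n-k,n}$. Then $b_n^2\sim2(1-r)\log n$, $b_n\,a(n/k)\to1$ and $Y_{n,n}/b_n\to(1-r)^{-1/2}$. Given $b_n$, the excesses multiplied by $b_n$ form an ordered sample from the density proportional to $\exp(-x-x^2/(2b_n^2))$ on $x>0$. Its first two moments are $1-2b_n^{-2}+O(b_n^{-4})$ and $2-10b_n^{-2}+O(b_n^{-4})$. Therefore
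\[
\tilde Q(0)=\frac{\av{Z^2}}{2\av Z^2}-1+o_\PP(k^{-1/2})=-b_n^{-2}(1+o_\PP(1)).
\]
By \eqref{eq:values}, $\tilde Q(\tau_*)=\tilde Q(0)+(1+o_\PP(1))/Z_1$. So
\[
b_n^2\,\tilde Q(\tau_*)\to\frac1{(1-r)^{-1/2}-1}-1 .
\]
The limit is positive for $r<3/4$ and negative for $r>3/4$. \qed

\subsection{Proof of Theorem \ref{thm:coverage}}

By Theorem \ref{thm:main}, the first two items follow once we show that $v_n\to s_0^2$, $\hat\sigma_n=1+O_\PP(k^{-1/2})$ and
\begin{equation}\label{eq:clt}
\sqrt k(\hat\gamma_n-\gamma_0)\Rightarrow\mathcal N(s_0b,\ s_0^2).
\end{equation}

\subsubsection*{The range $\gamma_0>-1/2$}

By \cite[Theorem 2.1 and Corollary 2.1]{DFH}, or \cite[Theorem 3.4.2]{HF} in the present normalisation, the likelihood equations have a solution $(\check\gamma,\check\sigma)$ such that $\check\sigma=1+O_\PP(k^{-1/2})$ and $\check\gamma$ satisfies \eqref{eq:clt}. Thus $\check\tau=\check\gamma/\check\sigma=\gamma_0+O_\PP(k^{-1/2})$, $Q(\check\tau)=0$ and $T(\check\tau)=\check\gamma$.

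If $\gamma_0>0$, then $t_n=\check\gamma$ w.h.p. If $\gamma_0\le0$, then \eqref{eq:anti} gives $|\tau_*-\gamma_0|>k^{-\beta-\eps}$. Since $\check\tau>\tau_*$, we get $\check\tau-\tau_*\ge k^{-\beta-\eps}/2$ w.h.p. By \eqref{eq:bulk}, $\tilde Q(\check\tau)=o_\PP(k^{-1/2})$. By \eqref{eq:tilde}, it follows that $\tilde Q(\tau_*)>0$ w.h.p.\ and $\tau_n=\check\tau+o_\PP(k^{-1/2})$. In both cases $\PP(\Reg)\to1$ and $\hat\theta_n=(\check\gamma,\check\sigma)+o_\PP(k^{-1/2})$, as required.

Let also $\gamma_0<0$ and $\lambda=0$. Then $\tau^\dagger-\tau_*\ge y_0$ w.h.p., and \eqref{eq:Qdag}, \eqref{eq:bulk} and \eqref{eq:values} give
\[
\sqrt k(t_n-t^\dagger)=(1+2\gamma_0)D_n+o_\PP(1)\Rightarrow\mathcal N(0,1+2\gamma_0).
\]
The posterior law of $\sqrt k(t-t_n)$ has the same limit, and $\{e(\theta)\le y^*\}=\{t\le t^\dagger\}$. This proves the endpoint statement.

\subsubsection*{The range $\gamma_0\le-1/2$}

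Here $v_n=\hat\gamma_n^2\to s_0^2$. We use the coordinate $s=-\tau Z_1\in(0,1)$ and the ratios $\zeta_i=Z_i/Z_1=(1-X_i)/(1-X_1)$. The law $\mu_{\gamma_0}$ has density
\[
f_\zeta(s)\propto s^{k-1}\prod_{i=1}^k(1-s\zeta_i)^{1/\beta-1},
\]
and the true endpoint corresponds to $s^\dagger=1-X_1$. Define $\zeta^\circ$ and $s^\circ$ in the same way as $\zeta$ and $s^\dagger$, with $X_i^\circ=u_i^\beta$ in place of $X_i$. Let $\mu^\circ$ have density $f_{\zeta^\circ}$.

\emph{Step 1: exact calibration.} The variables $1-X_i^\circ$ form an ordered sample from the density proportional to $(1-x)^{1/\beta-1}$ on $(0,1)$. A change of variables shows that $\mu^\circ$ is the conditional law of their maximum $s^\circ$ given $\zeta^\circ$. Hence
\begin{equation}\label{eq:pitman}
\mu^\circ([s^\circ,1))\text{ is uniform on }(0,1).
\end{equation}
Given the data, draw $S$ from $\mu^\circ$. Then $S$ and $s^\circ$ are independent and identically distributed given $\zeta^\circ$. In particular $k(1-S)^{1/\beta}$ has the law of $ku_1$, and $S-s^\circ=O_\PP(k^{-\beta})$.

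We also have $S-s^\circ=o_\PP(k^{-1/2})$, which needs proof only for $\beta=1/2$. In that case both points lie w.h.p.\ in $[1-k^{-1/3},1)$, where
\[
-(\log f_{\zeta^\circ})''(s)\ge\sum_{k^{1/3}\le i\le k/2}\frac{(\zeta_i^\circ)^2}{(k^{-1/3}+u_i^{1/2})^2}\ge\frac{k\log k}{C_n}.
\]
The shift bound, applied around the maximiser of $f_{\zeta^\circ}$ on this interval, gives $S-s^\circ=O_\PP((k\log k)^{-1/2})$.

\emph{Step 2: misspecification.} We show that
\begin{equation}\label{eq:mumu}
\|\mu_{\gamma_0}-\mu^\circ\|_\TV\to0 .
\end{equation}
Let $\eps>0$ be small. By \eqref{eq:X}, uniformly in $i$,
\begin{equation}\label{eq:zeta}
|X_i-X_i^\circ|+|\zeta_i-\zeta_i^\circ|\le C_nk^{-1/2}(i/k)^{\beta-\eps}.
\end{equation}
For $i\ge2$ we have $1-\zeta_i^\circ\ge(1-(u_1/u_2)^\beta)u_i^\beta\ge(i/k)^\beta/C_n$. By \eqref{eq:zeta}, $1-\zeta_i$ obeys the same bound w.h.p. Put $\Delta=\log(f_\zeta/f_{\zeta^\circ})$ and $x=1-s$. The factors with $i=1$ cancel, and $1-s\zeta\ge\max(x,1-\zeta)$. Hence
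\[
|\Delta'(s)|\le\Big|\frac1\beta-1\Big|\sum_{i\ge2}\frac{|\zeta_i-\zeta_i^\circ|}{(1-s\zeta_i)(1-s\zeta_i^\circ)}
\le\Big|\frac1\beta-1\Big|\frac{C_n}{\sqrt k}\sum_{i\ge2}\frac{(k/i)^\eps}{x+(i/k)^\beta}.
\]
For $\beta=1$ this vanishes, and for $\beta<1$ it is at most $C_n\sqrt k$. For $\beta>1$ it is at most $C_nk^{1/2+\eps}x^{1/\beta-1}$, so that $|\Delta(s)-\Delta(1)|\le C_nk^{\eps-1/2}\,kx^{1/\beta}$. In every case Step 1 gives $\Delta(S)-\Delta(s^\circ)\to0$.

Since $\sqrt k\,x\le(kx^{1/\beta})^\beta$, the same bounds give $|\Delta(s)-\Delta(1)|\le C_n+kx^{1/\beta}/4$ for all $s$, w.h.p. Moreover
\[
\EE\int e^{kx^{1/\beta}/2}\,d\mu^\circ=\EE e^{ku_1/2}\le2 .
\]
So $e^{\Delta-\Delta(s^\circ)}$ tends to $1$ in $\mu^\circ$-measure and has $L^2(\mu^\circ)$ norm $O_\PP(1)$. It therefore tends to $1$ in $L^1(\mu^\circ)$, which proves \eqref{eq:mumu}.

\emph{Step 3: the centre.} By \eqref{eq:zeta}, $|s^\dagger-s^\circ|\le k^{-\beta-1/4}$ w.h.p. Both $1-S$ and $1-s^\dagger$ are at least $k^{-\beta}/C_n$. Between $S$ and $s^\dagger$ we thus have
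\[
|dt/ds|\le\av{(1-s\zeta)^{-1}}\le C_n\av{(k/i)^\beta}.
\]
The right side is $O_\PP(1)$ for $\beta<1$ and $O_\PP(k^{\beta-1}\log k)$ for $\beta\ge1$. By Step 1 and \eqref{eq:mumu}, there is $\delta_n=o(k^{-1/2})$ such that $\mu_{\gamma_0}(|t-t^\dagger|\le\delta_n)\to1$.

The density of $t$ under $\mu_{\gamma_0}$ then cannot be monotone on $[t^\dagger-3\delta_n,t^\dagger+3\delta_n]$, so it has a critical point there. By \eqref{eq:tdag}, $t^\dagger=\gamma_0+O_\PP(k^{-1/2})$. At the critical point, \eqref{eq:chi} with $\gamma'=\gamma_0$ therefore gives $\dot h=\dot\chi=O_\PP(\sqrt k)=o_\PP(1/r_n)$. By Proposition \ref{prop:local}(iii), this point is within $r_n$ of $t_n$. Hence
\[
t_n=t^\dagger+o_\PP(k^{-1/2}).
\]
Now \eqref{eq:tdag} and the central limit theorem for $\av{\log u}$ give \eqref{eq:clt}. Since $T'\ge\av Z\ge c$ for $\tau<0$, we also get $T^{-1}(t_n)=\tau^\dagger+o_\PP(k^{-1/2})$. Thus $M[t_n]$ and $\hat\sigma_n$ are $1+O_\PP(k^{-1/2})$.

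\emph{Step 4: the endpoint.} By Step 3 we may apply \eqref{eq:known} with $\gamma'=\gamma_0$. Together with \eqref{eq:ref} and \eqref{eq:mumu}, this gives
\[
\Pi_n(e(\theta)\le y^*)=\mu^\circ([s^\dagger,1))+o_\PP(1).
\]
In view of \eqref{eq:pitman}, it suffices to show that $\mu^\circ$ gives vanishing mass to the interval between $s^\dagger$ and $s^\circ$. Put $L=k^{\beta+1/8}$. For $1/2\le s\le1-X_1^\circ/2$ we have w.h.p.
\[
|(\log f_{\zeta^\circ})''(s)|\le C_nk^{2\beta}\log k\le L^2 .
\]
For $s$ between $s^\dagger$ and $s^\circ$, this range contains $[s-1/L,s+1/L]$ w.h.p. On one of the two halves of that interval, $\log f_{\zeta^\circ}\ge\log f_{\zeta^\circ}(s)-1/2$. Hence $f_{\zeta^\circ}(s)\le e^{1/2}L$. The mass in question is at most $e^{1/2}Lk^{-\beta-1/4}\to0$. \qed

\end{document}
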